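\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The inverse problem for periodic disconjugate operators and for the Euler--Bernoulli beam}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the operator $(\partial-q_n)\cdots(\partial-q_1)$ of any order $n\ge3$, with real periodic $L^2$ coefficients of arbitrary size. The branch points of its multipliers, called resonances, are real and bound $n-1$ sequences of gaps. The logarithms of the multipliers fit together into one conformal mapping from a half-plane with radial slits onto a half-plane with parallel slits. We use this mapping to solve the inverse problem globally, including characterization. The lengths of the slits form an arbitrary nonnegative square summable sequence and determine the multipliers. Together with one arbitrary point on each slit they are coordinates on the space of coefficients with given mean values. Hence isospectral sets are tori and finite gap operators are dense. The same is proved for symmetric operators. In particular, we solve the inverse problem for the periodic Euler--Bernoulli equation.
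\end{abstract}

\section{Introduction and main results}

Fix $n\ge3$. This paper deals with the operator
$$L=(\partial-q_n)\cdots(\partial-q_1),\qquad \partial=d/dx,$$
on the real line. Given $c\in\R^n$ with $\sum c_k=0$, we take $q=(q_1,\dots,q_n)$ in the affine space
$$\cH_c=\Big\{q\in L^2(\T,\R^n):\ \sum q_k=0,\ \int_0^1q\,dx=c\Big\},\qquad\T=\R/\Z,$$
and write $\|q\|$ for the $L^2$ norm. The equation $Ly_1=\lambda y_1$ means the system
\begin{equation}\label{sys}
y_k'=q_ky_k+y_{k+1},\qquad y_{k+n}=\lambda y_k,\qquad q_{k+n}=q_k.
\end{equation}
The monodromy matrix $M(\lambda)$ sends $(y_k(0))_1^n$ to $(y_k(1))_1^n$. It is entire, real on $\R$, and has determinant one. We number its eigenvalues, the \emph{multipliers}, so that $|\tau_1|\ge\dots\ge|\tau_n|$. Its eigenvectors give the Floquet solutions.

For $n=3$ this is the Lax operator of the Boussinesq equation in Miura variables. For $n=4$ the class contains the Euler--Bernoulli equation of a vibrating beam,
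\begin{equation}\label{EB}
(au'')''=\lambda bu,\qquad a,b>0\ \text{ periodic}.
\end{equation}

For second order operators the periodic inverse problem is completely solved. Marchenko and Ostrovskii [MO] parametrized Hill operators by slits in the plane of the quasimomentum. Garnett and Trubowitz [GT] and Kargaev and Korotyaev [KK] used gap lengths. Weighted operators, which correspond to $n=2$, and Dirac operators are treated in [K1], [K2]; see [KZ] for a recent review.

The results known to us for $n\ge3$ need either small coefficients or finitely many branch points. McKean [Mc] studied the third order operator near zero. Badanin and Korotyaev [BK2] proved that its three-point spectral data are coordinates in a neighborhood of zero; see also [Bo] for the three-point problem. Papanicolaou [P1], [P2] developed the direct theory of \eqref{EB} and found a second sequence of gaps, the pseudogaps, on the negative half-line. He described the beams without pseudogaps [P3] and studied the inverse problem when there are finitely many branch points [P4]. The problem left open is to find which spectral data occur, and to describe all coefficients with given data. We solve it for the whole space $\cH_c$ and for \eqref{EB}.

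Our starting point is the approach of Badanin and Korotyaev [BK1] to $\partial^4+V$. They regard the Lyapunov function as a single function on a Riemann surface and treat its branch points, the \emph{resonances}, as spectral data. At high energy the distance between two neighboring resonances gives a Fourier coefficient of $V$. We apply this idea to each pair $\tau_j,\tau_{j+1}$.

Several other ideas are borrowed. Kenyon, Okounkov and Sheffield [KOS], [KO] showed that spectral curves of periodic dimer models are Harnack curves, and that the weights are parametrized by the sizes of the ovals and one point on each oval. This is a finite-dimensional analogue of Theorem \ref{T2}. Lemma \ref{Lw} is a complex version of the count of sign changes in [MS]. Estimates by the Dirichlet integral follow the method of [K2], and Lemma \ref{Lns} adapts a standard argument of finite gap theory [Du].

We now introduce the spectral data. Put
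$$\theta_j=\frac{\pi j}n,\qquad S_j=\{\theta_{j-1}<\arg z<\theta_j\},\qquad\Gamma_j=(-1)^j[0,\infty).$$
By Lemma \ref{Lo}, for $1\le j<n$ the function $K_j=\log(\tau_1\cdots\tau_j)$ has an analytic branch in $\C\setminus\Gamma_j$ that is real on $\R\setminus\Gamma_j$. Let $K_0=K_n=0$ and define the \emph{quasimomentum} by
$$\kappa(z)=K_j(z^n)-K_{j-1}(z^n),\quad z\in S_j,\quad1\le j\le n,\qquad\kappa(\bar z)=\overline{\kappa(z)}.$$
It is continuous up to the boundary of each sector. At $z=re^{i\theta_j}$, $1\le j<n$, its two boundary values have the same imaginary part $\pi N_j(r)$. The function $N_j$ is continuous and grows from $0$ to $\infty$. The real parts differ by
$$g_j(r)=\log|\tau_j/\tau_{j+1}|\ge0.$$
Here and below, multipliers attached to the index $j$ and the radius $r$ are evaluated at $\lambda=(-1)^jr^n$. We define the \emph{gaps} by
$$\gamma_{jm}=\{r\ge0:N_j(r)=m\}=[r_{jm}^-,r_{jm}^+],\qquad1\le j<n,\quad m=0,1,2,\dots$$
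A gap is called open if its length $|\gamma_{jm}|$ is positive, and closed otherwise. For $m\ge1$ the boundary values of $\kappa$ on $e^{i\theta_j}\gamma_{jm}$ fill a segment $\Sigma_{jm}$ of the line $\Im\kappa=\pi m$. Its length is
$$h_{jm}=\max_{\gamma_{jm}}\log|\tau_j|-\min_{\gamma_{jm}}\log|\tau_{j+1}|.$$
Let $\|\gamma\|$ and $\|h\|$ be the $\ell^2$ norms of $(|\gamma_{jm}|)$ and $(h_{jm})$ over $m\ge1$. Let $\cZ$ be the upper half-plane $\C_+$ with the slits $e^{i\theta_j}\gamma_{jm}$ of all open gaps removed.

\begin{theorem}\label{T1}
Let $q\in\cH_c$.

\noindent i) The nonzero resonances are the points $(-1)^j(r_{jm}^\pm)^n\ne0$ with $\gamma_{jm}$ open. The function $g_j$ is positive inside the gaps and vanishes outside them.

\noindent ii) If $m\ge1$ and $\gamma_{jm}$ is open, there is exactly one pair $\mu_{jm}\in\gamma_{jm}$, $\tau\in\{\tau_j,\tau_{j+1}\}$ such that the Floquet solution with $\lambda=(-1)^j\mu_{jm}^n$ and multiplier $\tau$ satisfies $y_1(0)=0$.

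\noindent iii) The function $\kappa$ maps $\cZ$ conformally onto $\C_+$ with the nondegenerate segments $\Sigma_{jm}$ removed. These segments are disjoint, and $\kappa(z)=z+o(1)$ at infinity.

\noindent iv) With constants depending only on $n$,
\begin{gather}
\|q\|^2=\frac{2n}\pi\sum_{j=1}^{n-1}\sin\theta_j\int_0^\infty g_j(r)\,dr,\label{tr}\\
\|\gamma\|\le C\|q\|,\qquad\|h\|\le C\|q\|(1+\|q\|)^{1/2},\label{e1}\\
\|q\|\le C(\|h\|+|c|),\qquad\|q\|\le C(\|\gamma\|+\|\gamma\|^2+|c|).\label{e2}
\end{gather}
\end{theorem}

In ii) put $s_{jm}=1$ if $\tau=\tau_{j+1}$, and $s_{jm}=-1$ otherwise. The pair is encoded by an angle $\varphi_{jm}$ modulo $2\pi$:
$$2\mu_{jm}=r^+_{jm}+r^-_{jm}+|\gamma_{jm}|\cos\varphi_{jm},\qquad s_{jm}\sin\varphi_{jm}\ge0.$$
Set
$$H_{jm}=h_{jm}e^{i\varphi_{jm}},\qquad G_{jm}=|\gamma_{jm}|e^{i\varphi_{jm}},$$
with the value $0$ for closed gaps. Let $\ell^2_J$ be the space of square summable complex sequences indexed by $1\le j\le J$, $m\ge1$. Our main result is the following.

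\begin{theorem}\label{T2}
For every $n\ge3$ and every $c$, each of the mappings $q\mapsto(H_{jm})$ and $q\mapsto(G_{jm})$ is a homeomorphism of $\cH_c$ onto $\ell^2_{n-1}$. Moreover:

\noindent i) Each of the sequences $(h_{jm})_{m\ge1}$ and $(|\gamma_{jm}|)_{m\ge1}$ determines the multipliers for all $\lambda$.

\noindent ii) The elements of $\cH_c$ with the same multipliers as $q$ form a compact torus, with one circle for each open gap $\gamma_{jm}$, $m\ge1$.

\noindent iii) The coefficients with finitely many open gaps are dense in $\cH_c$.
\end{theorem}

Now let $c_{n+1-k}=-c_k$, and let $\cH_c^s\subset\cH_c$ be defined by $q_{n+1-k}=-q_k$. For such $q$ the operator $i^nL$ is formally self-adjoint, and half of the data suffices.

\begin{theorem}\label{T3}
On $\cH^s_c$ we have $\gamma_{n-j,m}=\gamma_{jm}$ and $h_{n-j,m}=h_{jm}$. Theorem \ref{T2} remains true for $\cH_c^s$ if $j$ is restricted to $1\le j\le\lfloor n/2\rfloor$ and $\ell^2_{n-1}$ is replaced by $\ell^2_{\lfloor n/2\rfloor}$.
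\end{theorem}

Finally, let $\mathcal B$ be the set of pairs of positive functions $a,b\in H^1(\T)$ normalized by $a(0)=1$ and $\int_0^1(b/a)^{1/4}dt=1$. In Section 8 we identify $\mathcal B$ with $\cH_0^s$ for $n=4$. The spectrum of \eqref{EB} in $L^2(\R,b\,dt)$ is $[0,\infty)$ without the intervals $((r_{2m}^-)^4,(r_{2m}^+)^4)$. The pseudogaps have the endpoints $-(r_{1m}^\pm)^4$.

\begin{theorem}\label{T4}
The mapping $(a,b)\mapsto(G_{1m},G_{2m})_{m\ge1}$ is a bijection of $\mathcal B$ onto $\ell_2^2$. Thus the lengths of the gaps and of the pseudogaps, measured in $|\lambda|^{1/4}$, are two arbitrary and independent nonnegative $\ell^2$ sequences. They determine the spectrum and the resonances. The beams with given lengths are parametrized by one angle for each open gap and each open pseudogap.
\end{theorem}

\noindent{\bf Remark.} i) The beams with spectrum $[0,\infty)$ form an infinite-dimensional family, parametrized by $(G_{1m})$. Only $a=b=1$ has neither gaps nor pseudogaps.

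\noindent ii) The factorized form expresses disconjugacy: a nontrivial solution of $Ly=0$ has fewer than $n$ zeros on $\R$. Some such hypothesis is needed, since [BK1] gives a fourth order operator with non-real resonances. We make no claim about operators outside this class. In particular, the local results of [Mc], [BK2] also cover some operators that are not disconjugate.

\medskip
The paper is organized as follows. Section 2 constructs the quasimomentum, and Section 3 locates the zeros of the Floquet solutions. Section 4 gives the asymptotics of the gaps. In Section 5 we complete the proof of Theorem \ref{T1}. Section 6 contains the uniqueness results. Theorems \ref{T2} and \ref{T3} are proved in Section 7, and Theorem \ref{T4} in Section 8.

\section{Multipliers and the quasimomentum}

Multiplication of $y_k$ by $\exp(-\int_0^xq_k)$ turns \eqref{sys} into
\begin{equation}\label{rho}
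y_k'=\rho_ky_{k+1},\qquad\rho_k=\exp\int_0^x(q_{k+1}-q_k)>0.
\end{equation}
This changes neither the zeros nor the arguments of the components. For a nontrivial solution with $\lambda\ne0$ put
$$W_k=\Im(\bar y_ky_{k+1}),\qquad\Theta(x)=\sum_{k=1}^n\Big|\Arg\frac{y_{k+1}(x)}{y_k(x)}\Big|,\qquad\Arg\in(-\pi,\pi].$$

\begin{lemma}\label{Lw}
i) The function $\Theta$ is defined outside a discrete set and is non-increasing.

\noindent ii) If $\Theta$ is constant and $y_k(x_0)=0$, then $y_{k\pm1}(x_0)\ne0$ and their ratio is negative.

\noindent iii) If $\Theta$ is constant and some $W_k$ has a zero, then $\lambda$ is real and $y$ is a constant multiple of a real solution.
\end{lemma}

\begin{proof}
We use the form \eqref{rho}. If $y_k,\dots,y_{k+l-1}$ vanish at $x_0$ and $y_{k+l}$ does not, repeated integration gives
\begin{equation}\label{loc}
y_k(x)=y_{k+l}(x_0)(x-x_0)^l(C+o(1)),\qquad C>0.
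\end{equation}
So the zeros are isolated. Between them put $a_k=(\arg y_k)'=\rho_kW_k/|y_k|^2$ and $\epsilon_k=\operatorname{sign}W_k$. Almost everywhere,
\begin{equation}\label{dT}
\Theta'=\sum_k\epsilon_k(a_{k+1}-a_k)=\sum_k(\epsilon_ka_{k+1}-|a_{k+1}|)\le0,
\end{equation}
and equality forces all $\epsilon_k$ to be equal.

Let $y_{k+1},\dots,y_{k+l}$ be a maximal block of components vanishing at $x_0$, and put $\alpha=|\Arg(y_{k+l+1}/y_k)(x_0)|$. By \eqref{loc}, the sum of the $l+1$ affected terms of $\Theta$ has right limit $\alpha$. Its left limit is $2\pi-\alpha$ if $l=1$, and at least $2\pi$ if $l\ge2$. This proves i) and ii).

iii) Let $W_k(x_0)=0$. After multiplication by a constant, $y_k(x_0)$ and $y_{k+1}(x_0)$ are real. Write $y=u+iv$. If $v_l(x_0)=0$ for all $l\ge k$, then $\lambda$ and $y$ are real. Otherwise we can increase $k$ so that $v_k=v_{k+1}=0\ne v_{k+2}$ at $x_0$. By ii), $u_{k+1}(x_0)\ne0$, and hence $W_{k+1}=u_{k+1}v_{k+2}\ne0$ at $x_0$.

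The expansion \eqref{loc} applies to $v$ too. If $u_k(x_0)\ne0$, then $W_k$ changes sign at $x_0$. If $u_k(x_0)=0$, then by ii) we have $v_{k-1}=0$ and $u_{k-1}u_{k+1}<0$ at $x_0$. In this case $W_{k-1}$ is asymptotic to a positive multiple of $(u_{k-1}v_{k+2})(x_0)(x-x_0)^2$. In both cases two of the $\epsilon_l$ are opposite on an interval, which contradicts $\Theta'=0$ by \eqref{dT}.
\end{proof}

If no component vanishes at $x$, then $\Theta(x)$ depends continuously on the complex line spanned by $y(0)$. Hence $\Theta(+\infty)=\Theta(-\infty)$, and $\Theta$ is constant, in each of the following cases:

(a) $y$ is a Floquet solution;

(b) $y(0)$ lies in an invariant plane of $M$ whose two multipliers have equal moduli;

(c) $y$ is a combination of two Floquet solutions with the same value of $\Theta$.

\noindent Indeed, consider the lines spanned by $M^{\pm l}y(0)$. In case (b) they both converge, along a sequence $l\to\infty$, to the line of $y(0)$, or to the eigenline if the plane is a Jordan block. In case (c) with unequal moduli they converge to the lines of the given Floquet solutions.

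\begin{lemma}\label{Lo}
If $1\le j<n$ and $\lambda\notin\Gamma_j$, then $|\tau_j|>|\tau_{j+1}|$. If $\lambda$ is also real, then $\tau_1\cdots\tau_j>0$.
\end{lemma}

\begin{proof}
A plane as in (b) contains a nontrivial solution with $y_1(0)=0$. By Lemma \ref{Lw} iii), this is impossible for non-real $\lambda$.

Let $(-1)^{j-1}\lambda>0$. In the standard basis, the system induced on $\wedge^j\C^n$ has off-diagonal entries $0$, $1$ and $(-1)^{j-1}\lambda$. A positive entry moves one element of a $j$-subset of $\Z/n\Z$ one step to a free place, always in the same direction. Such moves lead from any subset to any other. So all entries of $\wedge^jM$ are positive, and Perron's theorem gives both claims.
\end{proof}

The function $\Re K_j$ is the logarithm of the spectral radius of $\wedge^jM$. It is continuous, nonnegative and subharmonic in $\C$, and harmonic off $\Gamma_j$. It is $O(|\lambda|^{1/n})$ at infinity, by \eqref{w} below. A subharmonic function of order less than one that is finite at $0$ equals its value at $0$ plus the integral of $\log|1-\lambda/t|$ against its Riesz measure [HK, Ch.~4]. Therefore
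\begin{equation}\label{K}
K_j(\lambda)=K_j(0)+\int_0^\infty\log\Big(1-\frac{(-1)^j\lambda}{t^n}\Big)dN_j(t),
\end{equation}
where $N_j$ is continuous and non-decreasing, with $N_j(0)=0$. Put $N_0=N_n=0$. For $z\in S_j$ the point $\zeta=(-1)^{j-1}z^n$ lies in $\C_+$, and
\begin{equation}\label{kap}
\kappa(z)=\log\tau_j(0)+\int\log(1+\zeta t^{-n})\,dN_j-\int\log(1-\zeta t^{-n})\,dN_{j-1}.
\end{equation}
Thus $\kappa$ is continuous in each closed sector, and $\Im\kappa(re^{i\theta_j})=\pi N_j(r)$ from both sides, as stated in Section 1. In particular, $\kappa$ is real on $\R$.

Let $\omega=e^{2\pi i/n}$ and $\lambda=z^n$. The substitution $y_k=z^{k-1}\sum_{a\in\Z/n\Z}\omega^{a(k-1)}w_a$ gives
\begin{equation}\label{w}
w'=(z\Omega+Q)w,\quad\Omega=\diag(\omega^a),\quad Q=(\psi_{a-b}),\quad\psi_a=\frac1n\sum_kq_k\omega^{-a(k-1)}.
\end{equation}
Here $\psi_0=0$, $\psi_{-a}=\bar\psi_a$ and $n\sum\|\psi_a\|^2=\|q\|^2$.

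\begin{lemma}\label{La}
i) $\kappa(z)=z+o(1)$ as $|z|\to\infty$, uniformly in $\arg z$.

\noindent ii) There are radii $R_\nu\to\infty$, independent of $q$, with the following property. For large $\nu$ they lie in no gap, and for $|z|=R_\nu$ the Floquet solution with multiplier $e^{\kappa(z)}$ can be normalized so that
\begin{equation}\label{ay}
y_k(x)=z^{k-1}e^{zx}(1+o(1))\quad\text{uniformly for }x\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
The number $\kappa(z)$ is an eigenvalue of $T=T_0+Q$, $T_0=z\Omega-\partial$, on $L^2(\T,\C^n)$. The eigenvalues of $T_0$ are $z\omega^a+2\pi il$, $l\in\Z$. Fix $\ve<1/n$, let $\xi$ be at distance at least $\ve$ from them, and put $R=(\xi-T_0)^{-1}$. The norm of $R:L^2\to L^\infty$ is bounded uniformly in $z$ and $\xi$.

We claim that $\|RQR\|_{L^2\to L^\infty}\to0$ as $|z|\to\infty$, uniformly in $\xi$. By density it is enough to treat one entry $e^{2\pi ipx}$ in a position $a\ne b$. The resulting Fourier multiplier is a product of two simple fractions, whose denominators differ by $z(\omega^b-\omega^a)+2\pi ip$. Its $\ell^2$ norm is therefore $O(1/|z|)$, which proves the claim. The Neumann series now gives
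\begin{equation}\label{res}
\|(\xi-T)^{-1}-R\|_{L^2\to L^\infty}=o(1).
\end{equation}
This holds uniformly for the coefficients $tq$, $0\le t\le1$. For $z$ in an open sector, the continuous path $t\mapsto\kappa(z,tq)$ starts at $z$ and stays in the $\ve$-neighborhood of the spectrum of $T_0$. The components of this neighborhood have diameter at most $2n\ve$. This proves i).

For small fixed $\ve$ there are $R_\nu\to\infty$ with $\dist(R_\nu\sin\theta_j,\pi\Z)\ge\ve$ for all $1\le j<n$. By i), they eventually avoid the gaps. If $|z|=R_\nu$, then $z$ is a simple eigenvalue of $T_0$, at distance at least $2\ve$ from the others. Integrate \eqref{res} over $|\xi-z|=\ve$. This shows that the eigenfunction of $T$ for $\kappa(z)$ is the constant vector $e_0$ up to $o(1)$ in $L^\infty$, which gives \eqref{ay}.
\end{proof}

In particular $N_j(r)\to\infty$, so all gaps are nonempty and compact. Differentiating \eqref{kap} we obtain
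\begin{equation}\label{P}
\Im(z\kappa'(z))>0,\qquad z\in S_1\cup\dots\cup S_n.
\end{equation}

\begin{lemma}\label{Lg}
Theorem \ref{T1} i) holds, and $\kappa$ is analytic in $\cZ$. The function $N_j$ is strictly increasing outside the gaps. On each gap $g_j$ is a concave function of $\log r$. At a nonzero endpoint of an open gap the branch point is simple and the eigenspace of $\tau_j=\tau_{j+1}$ is one-dimensional.
\end{lemma}

\begin{proof}
In $\C\setminus\Gamma_{j+1}$ the pair $\tau_j,\tau_{j+1}$ is separated in modulus from the other multipliers. So the Lyapunov function
$$\Delta_j=\tfrac12(\tau_j+\tau_{j+1})e^{-(K_{j+1}-K_{j-1})/2}$$
is analytic there. On $\Gamma_j\setminus\{0\}$ it is real and equals $\cosh(g_j/2+i\pi N_j)$. Hence $g_j=0$ where $N_j\notin\Z$, and $\kappa$ is continuous, thus analytic, in $\cZ$.

We have $\Delta_j\in[-1,1]$ only if $|\tau_j|=|\tau_{j+1}|$, and so only for real $\lambda$. The local form of an analytic function then shows that $\Delta_j'\ne0$ where $-1<\Delta_j<1$. It also shows that the zeros of $\Delta_j^2-1$ are at most double, with $\Delta_j^2<1$ on both sides of a double zero. Consequently closed gaps give double zeros, endpoints of open gaps give simple zeros, and there are no other zeros. At a simple zero of the discriminant an analytic $2\times2$ matrix cannot be scalar.

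Finally, $g_j=2\Re K_j-K_{j-1}-K_{j+1}$. Concavity follows from \eqref{K}, since $\log|1-e^s|$ is concave for $s\ne0$ and $\log(1+e^s)$ is convex.
\end{proof}

\section{Floquet solutions on the Riemann surface}

Let $\cR$ be the normalization of the curve $\det(M(\lambda)-\tau)=0$. The mapping $z\mapsto(z^n,e^{\kappa(z)})$ lifts to a holomorphic mapping $z\mapsto p(z)\in\cR$ on $\cZ$, on its mirror image, and across $\R\setminus\{0\}$. Its range is dense, so $\cR$ is connected.

Near any point $p\in\cR$ there is a holomorphic nonvanishing eigenvector: take a column of the adjugate of $\tau-M$ and divide by a power of the local parameter. Denote the corresponding Floquet solution by $y(x,p)$. For an open gap with $m\ge1$, the points over the gap with $\tau\in\{\tau_j,\tau_{j+1}\}$ form a smooth circle $O_{jm}\subset\cR$. We call these circles \emph{ovals}. The next lemma contains Theorem \ref{T1} ii).

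\begin{lemma}\label{Ld}
The function $y_1(0,p)$ has exactly one zero $p_{jm}$ on each oval. These zeros are simple, and there are no others on $\cR$. The eigenspaces of $M(0)$ are one-dimensional.
\end{lemma}

\begin{proof}
Put $\mathfrak m(p)=y_2(0,p)/y_1(0,p)$. By Lemma \ref{Lw} iii), $\mathfrak m$ is finite and non-real for non-real $\lambda$. For $q=0$ we have $\mathfrak m(p(z))=z$. Deforming $q$ to $0$, we get $\Im\mathfrak m(p(z))>0$ in the sectors $S_j$. By the open mapping theorem, $\mathfrak m(p(z))$ is then finite and has positive imaginary part in all of $\cZ$. So $y_1(0,p)\ne0$ at the points $p(z)$ and $\overline{p(z)}$, $z\in\cZ$. These include the two points over each closed gap with $m\ge1$.

Let $\lambda=0$. The multipliers are the real numbers $e^{c_k}$. If the first component of a real Floquet solution has one zero, it has infinitely many. By Rolle's theorem applied to \eqref{rho}, so have all components. The last component in \eqref{rho} is constant, so it vanishes, and then all components vanish in turn. Hence $y_1(x,p)\ne0$ for all $x$ when $p$ lies over $0$, and the eigenspaces are one-dimensional.

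Apart from the ovals, the remaining points lie on real arcs issuing from points over $0$. These arcs are given by $\tau_1$ over $\Gamma_0$, by $\tau_n$ over $\Gamma_n$, and by the gaps $\gamma_{j0}$. On them $y$ can be taken real, and the zeros of $y_1(\cdot,p)$ are simple by Lemma \ref{Lw} ii). Their number per period is therefore constant along each arc, and so it is zero.

On an oval, $y_1$ and $y_2$ have no common zero. The function $\mathfrak m$ takes values in $\R\cup\{\infty\}$ on the oval and is non-real at nearby points off it. So it has no critical points on the oval and covers the circle $\R\cup\{\infty\}$. It remains to show that the degree is one.

Along the oval $\Theta$ is continuous with values in $\pi\Z$, and thus constant. Let $p',p''$ be the two points over an interior point of the gap. By case (c) and Lemma \ref{Lw} ii), no nontrivial combination of $y(\cdot,p')$ and $y(\cdot,p'')$ has $y_1(0)=y_2(0)=0$. Thus $\mathfrak m(p')\ne\mathfrak m(p'')$. As $r$ crosses the gap, the arc from $p'$ to $p''$ grows from a point to the whole oval. If the degree exceeded one, the image of this arc would make exactly one turn at some interior $r$, which is impossible.
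\end{proof}

\begin{lemma}\label{Lns}
Let $F$ be meromorphic on $\cR$, with $F(\bar p)=\overline{F(p)}$. Suppose that its poles are simple, that they lie on the ovals, and that each oval carries at most one. If $F\to1$ uniformly over the circles $|\lambda|=R_\nu^n$, then $F\equiv1$.
\end{lemma}

\begin{proof}
Let $p_0=(\lambda_0,\tau_1(\lambda_0))$ with $\lambda_0>0$. This point lies on no oval, and $b=F(p_0)$ is real. Suppose $b\ne1$. By the argument principle, $F-b$ has equally many zeros and poles over $|\lambda|<R_\nu^n$ for large $\nu$. Each oval lies entirely inside or outside this region. On an oval with one simple pole $F$ takes every real value. Together with $p_0$ this gives more zeros than poles. Hence $F(p_0)=1$ for every $\lambda_0>0$, and $F\equiv1$.
\end{proof}

\section{Asymptotics of the gaps}

For an open gap with $m\ge1$ we describe the point $p_{jm}$ by the auxiliary number
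$$\zeta_{jm}=\tfrac12s_{jm}g_j(\mu_{jm})+i\pi m\log\frac{\mu_{jm}}{(r_{jm}^+r_{jm}^-)^{1/2}}.$$
When a point runs over the oval, this expression traces a convex curve around $0$, by Lemma \ref{Lg}. So, for given multipliers, the position of $p_{jm}$ corresponds bijectively to $\zeta_{jm}/|\zeta_{jm}|$, and also to $e^{i\varphi_{jm}}$.

\begin{lemma}\label{Lc}
Let $q^\nu\to q$ weakly. Then $g_j$ and $N_j$ converge locally uniformly, and $r^\pm_{jm}$, $h_{jm}$ converge for $m\ge1$. If $\gamma_{jm}(q)$ is open, then $\zeta_{jm}$ and $e^{i\varphi_{jm}}$ converge too.
\end{lemma}

\begin{proof}
The weights in \eqref{rho} converge uniformly on $[0,1]$. Hence $M$, $|\tau_j|$ and $\Re K_j$ converge locally uniformly. The Riesz measures converge vaguely and have no atoms, so $N_j$ converges locally uniformly.

A point outside $\gamma_{jm}(q)$ has $N_j\ne m$, so it is eventually outside $\gamma_{jm}(q^\nu)$, on the same side. An interior point has $g_j>0$, so it is eventually inside. Thus the endpoints and $h_{jm}$ converge. Any limit of the points $p_{jm}(q^\nu)$ has an eigenvector with $y_1(0)=0$, and so equals $p_{jm}(q)$.
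\end{proof}

Let $z=re^{i\theta_j}$ with $0\le j<n$. Split the indices in \eqref{w} into $I=\{0,-j\}$ and its complement, and label the two blocks by $1$ and $2$. For $j=0$ the set $I$ has one element.

\begin{lemma}\label{Lr}
For large $r$, uniformly on bounded sets of $q$, there is a continuous periodic matrix $X$ with
$$\|X\|_\infty=O(r^{-1/2}),\qquad\|X\|_{L^2}=O(r^{-1}),$$
such that the solutions belonging to $\tau_j,\tau_{j+1}$ (to $\tau_1$ if $j=0$) are given by
\begin{equation}\label{red}
w^{(2)}=Xw^{(1)},\qquad(w^{(1)})'=(z\Omega_1+Q_{11}+Q_{12}X)w^{(1)}.
\end{equation}
Moreover, for fixed $q$,
\begin{equation}\label{a2}
\kappa(r)=r+\frac{\|q\|^2+o(1)}{2nr},\qquad r\to+\infty.
\end{equation}
\end{lemma}

\begin{proof}
The graph of $X$ is invariant if
$$X'-z(\Omega_2X-X\Omega_1)=Q_{21}+Q_{22}X-XQ_{11}-XQ_{12}X.$$
For $a\notin I$ and $b\in I$ we have $|\Re z(\omega^a-\omega^b)|\ge r/C$. So the operator on the left is invertible on periodic functions. Its inverse has norm $O(r^{-1/2})$ from $L^2$ to $L^\infty$, and $O(r^{-1})$ on $L^2$. The contraction principle in the unit ball of $C(\T)$ gives $X$, with the stated bounds and continuous in $q$.

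For $q=0$ the multipliers of \eqref{red} are the stated ones. By Lemma \ref{Lo} they stay separated from the others along the path $tq$, so the same is true for $q$.

For $j=0$ the equation shows that $rX_a\to\psi_a/(1-\omega^a)$ in $L^2$. Also $\kappa(r)=r+\Re\int_0^1Q_{12}X\,dx$. Since $\Re(1-\omega^a)^{-1}=1/2$, we obtain \eqref{a2}.
\end{proof}

Put $F_{jm}(x)=\int_0^x\psi_j(s)e^{-2\pi ims}ds$ and
$$\beta_{jm}(q)=F_{jm}(1),\qquad\sigma_m(q)=\sum_j\big(|F_{jm}(1)|+\|F_{jm}\|_{L^2(0,1)}\big).$$
Bessel's inequality gives $\sum_m\sigma_m(q)^2\le C\|q\|^2$. Let $d_{jm}$ denote either $h_{jm}$ or $|\gamma_{jm}|$, and define
$$\Psi_{jm}=\frac{\sin\theta_j}2\,d_{jm}\frac{\zeta_{jm}}{|\zeta_{jm}|},$$
with $\Psi_{jm}=0$ for closed gaps.

\begin{lemma}\label{Ll}
For each $q^0$ there are $C,m_0,\ve_0>0$ such that, if $q=q^0+q^1$, $\|q^1\|\le\ve_0$ and $m\ge m_0$, then
\begin{equation}\label{lin}
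|\Psi_{jm}(q)-\beta_{jm}(q)|\le C\eta,\qquad\eta=\sigma_m(q^0)+\|q^1\|\sigma_m(q^1)+\frac1m.
\end{equation}
\end{lemma}

\begin{proof}
Write $\theta=\theta_j$, $\beta=\beta_{jm}(q)$ and $\delta=\sigma_m(q^0)+\sigma_m(q^1)+m^{-1/2}$. Then $\delta^2\le C\eta$ and $\eta\le\delta$, and $\delta$ is as small as we wish for suitable $m_0,\ve_0$. Let $r\sin\theta=\xi=\pi m+t$ with $|t|\le1$.

\emph{The monodromy matrix.} The fundamental matrix of \eqref{red} has the form
$$e^{xr\cos\theta}\diag(e^{i\xi x},e^{-i\xi x})\big(Z(x)+O(1/m)\big),$$
because $\|Q_{12}X\|_{L^1}=O(1/m)$. Here
$$Z'=BZ,\qquad Z(0)=I_2,\qquad B=\begin{pmatrix}0&\psi_je^{-2i\xi x}\\\bar\psi_je^{2i\xi x}&0\end{pmatrix}.$$
Let $V=\int_0^xB$. Integration by parts gives $|V(1)|+\|V\|_{L^2}\le C\sigma_m(q)$ and $V_{12}(1)=\beta+O(|t|\delta)$. From $Z-I_2=VZ-\int_0^xVBZ$ we get $\|Z-I_2\|_{L^2}\le C\sigma_m(q)$. Next,
$$Z(1)-I_2-V(1)=\int_0^1B(Z-I_2)\,dx.$$
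The part of $B$ coming from $q^1$ contributes $O(\|q^1\|\sigma_m(q))$. The part coming from $q^0$ contributes $O(\sigma_m(q^0))$, by another integration by parts. So the integral is $O(\eta)$.

On the invariant plane introduce coordinates $u_\pm$ by
$$y_1(0)=u_++u_-,\qquad y_2(0)=r(e^{i\theta}u_++e^{-i\theta}u_-).$$
They differ from $w^{(1)}(0)$ by a matrix $I_2+O(m^{-1/2})$, and real solutions have $u_-=\bar u_+$. In these coordinates the restriction of $M$ is therefore
$$(-1)^me^{r\cos\theta}\begin{pmatrix}a&b\\\bar b&\bar a\end{pmatrix},\qquad|a-e^{it}|+|b-\beta|\le C(\eta+|t|\delta).$$
The last matrix has eigenvalues $\Re a+v$, where $v=\pm(|b|^2-(\Im a)^2)^{1/2}$.

\emph{The lengths.} At $t=\pm1$ the eigenvalues are non-real along the whole segment from $q^0$ to $q$. By Lemma \ref{La} for $q^0$ and by continuity, $N_j\in(m-1,m)$ at $t=-1$ and $N_j\in(m,m+1)$ at $t=1$. So $\gamma_{jm}$ is given by $|t|\le1$, $|\Im a|\le|b|$. This forces $t=O(\delta)$, and for such $t$
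$$a=1+it+O(\eta),\qquad b=\beta+O(\eta).$$
Hence the endpoints are $t=\pm|\beta|+O(\eta)$. On the oval,
$$\log|\tau|=\pi m\cot\theta+\Im a\cot\theta+v+O(\eta).$$
The vector $(\Im a,v)$ has length $|\beta|+O(\eta)$. It takes all directions if $|\beta|/\eta$ is large enough, since then $\Im a$ has opposite signs at the endpoints. Thus, for both choices of $d_{jm}$,
$$\tfrac12\sin\theta\,d_{jm}=|\beta|+O(\eta).$$

\emph{The point $p_{jm}$.} At this point $(1,-1)$ is an eigenvector, so $\Im a=\Im b$ and $t=\Im\beta+O(\eta)$. Its eigenvalue is $\Re(a-b)$, and the other one is $\Re(a+b)$. Therefore $\frac12s_{jm}g_j(\mu_{jm})=\Re\beta+O(\eta)$, and $\zeta_{jm}=\beta+O(\eta)$. Together with the formula for $d_{jm}$ this gives \eqref{lin}.
\end{proof}

\section{The conformal mapping and the estimates}

\noindent{\bf Proof of Theorem \ref{T1}.} Parts i) and ii) are contained in Lemmas \ref{Lg} and \ref{Ld}.

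iii) Use the variable $\zeta=\log z$ in the strip $0<\Im\zeta<\pi$. Take $\zeta_1\ne\zeta_2$ with $\Im\zeta_1\le\Im\zeta_2$, not both on the same line $\Im\zeta=\theta_j$. Along the segment from $\zeta_1$ to $\zeta_2$ consider $\Im[\kappa/(\zeta_2-\zeta_1)]$. By \eqref{P} it is strictly increasing inside each sector. Its jumps are $-g_j\Im(\zeta_2-\zeta_1)^{-1}\ge0$. So the values of $\kappa$ at the two points are different, and this includes boundary values on the slits.

On each ray, $N_j$ is strictly increasing outside the gaps. Hence $\kappa$ is injective in $\cZ$, the segments $\Sigma_{jm}$ are disjoint, and $\kappa(\cZ)$ avoids the nondegenerate ones. The image is open in the connected slit half-plane. It is also relatively closed, since $\kappa=z+o(1)$ and all boundary values lie on $\R$ or on the removed segments. This proves iii). The same argument shows that $\arg z(\kappa)\to\theta_j$ when $\kappa$ approaches $\Sigma_{jm}$.

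iv) Put $f=\kappa-z=u+iv$ and $D=\sum_j\sin\theta_j\int_0^\infty g_j\,dr$.

\emph{The identity.} The function $f$ is bounded and tends to zero at infinity. It is analytic off the rays $\arg z=\pm\theta_j$, $1\le j<n$, and jumps by $\mp g_j$ when they are crossed counterclockwise. Cauchy's formula gives
\begin{equation}\label{Ca}
\begin{split}
f(z)&=\frac1{2\pi i}\sum_j\int_0^\infty\Big(\frac{e^{-i\theta_j}}{re^{-i\theta_j}-z}-\frac{e^{i\theta_j}}{re^{i\theta_j}-z}\Big)g_j\,dr\\
&=\frac z\pi\sum_j\int_0^\infty\frac{\sin\theta_j\,g_j(r)\,dr}{r^2-2rz\cos\theta_j+z^2}.
\end{split}
\end{equation}
Multiply by $z$ and let $z\to+\infty$. By \eqref{a2} and Fatou's lemma, $D<\infty$. Dominated convergence then gives \eqref{tr}.

\emph{The Dirichlet integral.} Let $\chi(z)=\chi_0(|z|/R)$, where $0\le\chi_0\le1$ is smooth, compactly supported and equal to $1$ on $[0,1]$. Apply Stokes' formula to $\chi^2u\,dv$ in each sector. This is legitimate because $\kappa$ has Puiseux expansions at the boundary points. On the gaps $dv=-\sin\theta_j\,dr$, and on $\R$ we have $v=0$. Hence, with norms in $L^2(\C_+)$,
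$$\|\chi f'\|^2\le D+2\sup_{|z|\ge R}|u|\cdot\|\nabla\chi\|\,\|\chi f'\|.$$
The norm of $\nabla\chi$ does not depend on $R$. Letting $R\to\infty$ we obtain
\begin{equation}\label{Di}
\iint_{\kappa(\cZ)}|z'(\kappa)-1|^2=\iint_{\cZ}|f'|^2\le D.
\end{equation}

We use the following elementary bound. Let $U$ be continuous and piecewise smooth in a closed half-disk of diameter $l$, and affine with slope $\alpha$ on the diameter. The Cauchy--Schwarz inequality on concentric half-circles gives
\begin{equation}\label{hd}
\iint|\nabla U|^2\ge\int_0^{l/2}\frac{(2\alpha\rho)^2}{\pi\rho}\,d\rho=\frac{\alpha^2l^2}{2\pi}.
\end{equation}

\emph{Upper bounds.} The function $v$ is continuous in $\C$ and has slope $-\sin\theta_j$ on $e^{i\theta_j}\gamma_{jm}$. For fixed $j$ the half-disks on these segments are disjoint. So \eqref{Di} and \eqref{hd} give
\begin{equation}\label{g0}
\sum_j\sum_{m\ge0}|\gamma_{jm}|^2\le C\|q\|^2.
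\end{equation}
In the $\kappa$-plane, the function $\Im[e^{-i\theta_j}(z(\kappa)-\kappa)]$ has slope $\sin\theta_j$ on $\Sigma_{jm}$. Divide each nondegenerate $\Sigma_{jm}$ into $\lceil h_{jm}\rceil$ equal parts. The upper half-disks on all these parts are disjoint and lie in $\kappa(\cZ)$. Hence
\begin{equation}\label{h0}
\sum_j\sum_{m\ge1}\frac{h_{jm}^2}{1+h_{jm}}\le C\|q\|^2.
\end{equation}

We claim that $|u|\le C\|q\|$ everywhere. By \eqref{Ca} and \eqref{tr}, this holds at all points at distance at least $\|q\|$ from the rays. By \eqref{P} and the sign of the jumps, $\Re\kappa$ decreases along each half-circle $|z|=r$ in $\C_+$. If $r\ge C_0\|q\|$, every other point of the half-circle lies on an arc of length $O(\|q\|)$ between two such points. This proves the claim for $r\ge C_0\|q\|$. For smaller $r$ use $|\Re\kappa|\le n\log|\tau_1|$ and the maximum principle for the subharmonic function $\log|\tau_1|$.

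Consequently $h_{jm}\le|\gamma_{jm}|+2\sup|u|\le C\|q\|$. Now \eqref{g0} and \eqref{h0} give \eqref{e1}.

\emph{Lower bounds.} For $m\ge1$ we have
\begin{equation}\label{gh}
\int_{\gamma_{jm}}g_j\,dr\le|\gamma_{jm}|h_{jm}.
\end{equation}
On $\gamma_{j0}$ the function $g_j$ is concave in $\log r$ and bounded as $r\to0$, so $g_j\le g_j(0)\le2|c|$. By \eqref{tr} and \eqref{g0},
$$\|q\|^2\le C(\|\gamma\|\|h\|+|c|\|q\|).$$
Inserting either bound from \eqref{e1} we obtain \eqref{e2}. \hfill$\square$

\section{Uniqueness}

In this section $q,\wt q\in\cH_c$, and a tilde marks the objects belonging to $\wt q$.

\begin{lemma}\label{Lu}
If $d_{jm}=\wt d_{jm}$ for all $j$ and all $m\ge1$, then $q$ and $\wt q$ have the same multipliers for all $\lambda$.
\end{lemma}

\begin{proof}
For $s\in\R$ and $0\le\theta\le\pi$ put
$$U(s,\theta)=\int_0^\theta\Re(\kappa-\wt\kappa)(e^{s+i\phi})\,d\phi.$$
The function $\Im\kappa$ is continuous and vanishes on $\R$. So Cauchy's theorem in the sectors gives
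$$dU=\Im\big[(\kappa-\wt\kappa)\,d(s+i\theta)\big].$$
Thus $U$ is continuous, it is harmonic in each strip $\theta_{j-1}<\theta<\theta_j$, and
\begin{equation}\label{Us}
\partial_sU(s,\theta_j)=\pi(N_j-\wt N_j)(e^s).
\end{equation}
As $s\to+\infty$, $U$ tends to zero uniformly by Lemma \ref{La}. The same holds as $s\to-\infty$, since both sets of multipliers at $\lambda=0$ are $\{e^{c_k}\}$. Also $U=0$ for $\theta=0$, and for $\theta=\pi$ by \eqref{Us}.

Suppose that $U$ has a positive maximum. It is not attained inside a strip, because $U$ would then be a positive constant in that strip. So it is attained at a point $(s_0,\theta_j)$ with $1\le j<n$. Hopf's boundary lemma in the two adjacent strips shows that, at every such point,
\begin{equation}\label{Ho}
|\tau_j|>|\wt\tau_j|,\qquad|\tau_{j+1}|<|\wt\tau_{j+1}|.
\end{equation}
In particular $g_j(e^{s_0})>0$, so $e^{s_0}$ is an interior point of a gap $\gamma_{jm}$. By \eqref{Us}, $\wt N_j(e^{s_0})=m$ as well. If $m=0$, then $U(\cdot,\theta_j)$ is constant on $(-\infty,s_0]$, and so it is zero there. Hence $m\ge1$.

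For $e^s\in\wt\gamma_{jm}$ the derivative \eqref{Us} equals $\pi(N_j-m)$. It is non-decreasing and vanishes at $s_0$. So $U(\cdot,\theta_j)$ has both its minimum and its maximum over this interval at $s_0$. Therefore \eqref{Ho} holds on all of $\wt\gamma_{jm}$, endpoints included. This gives $|\wt\gamma_{jm}|<|\gamma_{jm}|$ and $\wt h_{jm}<h_{jm}$, contrary to the hypothesis.

Thus $U\le0$, and by symmetry $U=0$. Then $\Re K_j=\Re\wt K_j$, and so $K_j=\wt K_j$ for all $j$.
\end{proof}

\begin{lemma}\label{Lv}
If $q$ and $\wt q$ have the same multipliers and $p_{jm}=\wt p_{jm}$ on every oval, then $q=\wt q$.
\end{lemma}

\begin{proof}
Put $\phi(x,p)=y_1(x,p)/y_1(0,p)$ and fix $x\in[0,1]$. The poles of $F=\wt\phi/\phi$ are among the zeros of $y_1(x,\cdot)$. Apply Lemma \ref{Ld} to the translate $q(\cdot+x)$, which has the same multipliers. It shows that these zeros are simple, with one on each oval and no others. By \eqref{ay} and Lemma \ref{Lns}, $\phi=\wt\phi$.

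At a point over $(\lambda,\tau)=(0,e^{c_1})$ the Floquet solution is a multiple of $(\exp\int_0^xq_1,0,\dots,0)$. Hence $q_1=\wt q_1$. Since $y_2=y_1'-q_1y_1$, the functions $y_2(x,p)/y_2(0,p)$ also agree for $q$ and $\wt q$. This quotient is the function $\phi$ for the cyclic shift $(q_2,\dots,q_n,q_1)$, which again has the same multipliers. So $q_2=\wt q_2$, and we continue in the same way.
\end{proof}

\begin{lemma}\label{Ls}
Let $q,\wt q\in\cH^s_c$. Then $\gamma_{n-j,m}=\gamma_{jm}$ and $h_{n-j,m}=h_{jm}$. If $q$ and $\wt q$ have the same multipliers and $p_{jm}=\wt p_{jm}$ for $j\le n/2$, then $q=\wt q$.
\end{lemma}

\begin{proof}
Let $y$ and $v$ solve \eqref{sys} with the parameters $\lambda$ and $(-1)^n\lambda$. Differentiation shows that
$$[y,v]=\sum_{k=1}^n(-1)^ky_kv_{n+1-k}$$
is constant in $x$. So $\iota(\lambda,\tau)=((-1)^n\lambda,1/\tau)$ is an involution of $\cR$, and $K_{n-j}((-1)^n\lambda)=K_j(\lambda)$. This gives the first claim, together with $\iota O_{jm}=O_{n-j,m}$ and $\iota p(z)=p(-z)$.

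The spectral projection of $M$ for a simple multiplier is
$$\Pi(p)=\frac{y(0,p)\,[\,\cdot\,,y(0,\iota p)]}{E(p)},\qquad E(p)=[y(0,p),y(0,\iota p)].$$
We show that $E$ and $\wt E$ vanish to the same order at each point. If the eigenspace at $p$ is one-dimensional, then the adjugate matrix $\Pi\,\partial_\tau\det(\tau-M)$ is holomorphic and nonzero at $p$. In this case $E$ has the same order as $\partial_\tau\det(\tau-M)$. By Lemmas \ref{Lg} and \ref{Ld}, the only other points are those over closed gaps with $m\ge1$. There $\mathfrak m(p)$ is non-real, so $y(0,p)$ and $y(0,\bar p)$ are independent. Hence $\Pi$ is bounded near $p$, and $E(p)\ne0$.

Consider the ratio of corner entries
$$F(p)=\frac{\wt\Pi_{1n}}{\Pi_{1n}}=\frac{\wt y_1(0,p)\,\wt y_1(0,\iota p)\,E(p)}{y_1(0,p)\,y_1(0,\iota p)\,\wt E(p)}.$$
After cancellation of the points with $j\le n/2$, its divisor is
$$\sum_{j>n/2}\sum_m\big(\wt p_{jm}+\iota\wt p_{jm}-p_{jm}-\iota p_{jm}\big).$$
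So each oval carries at most one pole, and this pole is simple. With the normalization \eqref{ay} we have $E=(-1)^nnz^{n-1}(1+o(1))$, and therefore $F\to1$ over the circles $|\lambda|=R_\nu^n$. By Lemma \ref{Lns}, $F\equiv1$. Thus $p_{jm}=\wt p_{jm}$ for all $j$, and Lemma \ref{Lv} applies.
\end{proof}

\section{Proof of the main theorems}

\noindent{\bf Proof of Theorems \ref{T2} and \ref{T3}.} Let $(\mathcal X,J)$ be either $(\cH_c,n-1)$ or $(\cH_c^s,\lfloor n/2\rfloor)$. Fix one of the two choices of $d_{jm}$, and put
$$\Psi=(\Psi_{jm})_{j\le J},\qquad\Phi=(d_{jm}e^{i\varphi_{jm}})_{j\le J}.$$
By \eqref{e1}, both map $\mathcal X$ into $\ell^2_J$. They are injective by Section 6, and their coordinates are weakly sequentially continuous by Lemma \ref{Lc}.

\emph{The range of $\Psi$ is closed.} If $\Psi(q^\nu)$ converges, then $q^\nu$ is bounded by \eqref{e2}. Any weak limit point is a preimage of the limit.

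\emph{The range of $\Psi$ is open.} The mapping $\beta=(\beta_{jm})_{j\le J,\,m\ge1}$ is a real linear isomorphism of $\mathcal X-c$ onto $\ell_J^2$. For $\cH_c$ this follows from $\psi_{n-j}=\bar\psi_j$. For $\cH_c^s$ we note in addition that the symmetry of $q$ means that each $ie^{-i\theta_j}\psi_j$ is real.

Fix $q^0\in\mathcal X$ and put
$$A(b)=\Psi(q^0+\beta^{-1}b)-\Psi(q^0),\qquad b\in\ell^2_J.$$
Use Lemma \ref{Lc} for finitely many coordinates and Lemma \ref{Ll} for the tail. For small fixed $\ve>0$ we find that
\begin{equation}\label{wk}
\limsup_\nu\|A(b^\nu)-b^\nu\|\le C\ve^2\le\ve/4\quad\text{if }\|b^\nu\|\le\ve\text{ and }b^\nu\to0\text{ weakly}.
\end{equation}
Let $P_N$ be the projection onto the coordinates with $m\le N$. On its range consider the homotopy
$$A_{N,t}(b)=P_N\big[A((1-t)b)-A(-tb)\big],\qquad0\le t\le1/2.$$
We claim that there is $\delta>0$ such that $\|A_{N,t}(b)\|\ge\delta$ for all large $N$, all $t$, and all $b=P_Nb$ with $\|b\|=\ve$.

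Otherwise $A_{N_\nu,t_\nu}(b^\nu)\to0$ along a sequence with $N_\nu\to\infty$, $t_\nu\to t$ and $b^\nu\to b$ weakly. Passing to the limit in each coordinate gives $A((1-t)b)=A(-tb)$. By injectivity, $b=0$. Then \eqref{wk} gives $\limsup\|A_{N_\nu,t_\nu}(b^\nu)-b^\nu\|\le\ve/2$. This contradicts $\|b^\nu\|=\ve$ and proves the claim.

By Borsuk's theorem [De], a continuous odd mapping of a ball in $\R^l$ into $\R^l$, with no zeros on the boundary, has odd degree at $0$. The mapping $A_{N,1/2}$ is odd, so $A_{N,0}=P_NA$ has odd degree. Hence for $\|e\|<\delta$ the equation $P_NA(b^N)=P_Ne$ has a solution with $\|b^N\|\le\ve$. A weak limit point $b$ of $b^N$ satisfies $A(b)=e$. So the range of $\Psi$ is open, and therefore it is all of $\ell^2_J$.

\emph{The mapping $\Phi$ is onto.} Prescribe the lengths and the angles. Since $\Psi$ is onto, the lengths are realized, and by Lemma \ref{Lu} they fix the multipliers. The angles then specify a point on each oval with $j\le J$, and so a value of $\Psi$. The preimage of this value has the required data.

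\emph{Continuity.} Lemma \ref{Ll} gives
$$\sum_j\sum_{m>N}d_{jm}(q)^2\le C\|q-q^0\|^2+o(1),\qquad N\to\infty,$$
uniformly near $q^0$. Together with Lemma \ref{Lc}, this shows that $\Phi$ is continuous.

Conversely, let $\Phi(q^\nu)\to\Phi(q)$. By \eqref{e2}, Lemma \ref{Lc} and injectivity, $q^\nu\to q$ weakly. One of the sequences $(h_{jm}(q^\nu))$, $(|\gamma_{jm}(q^\nu)|)$ converges in $\ell^2$, and the other is bounded by \eqref{e1}. So by \eqref{gh} the gaps with $m>N$ make a uniformly small contribution to \eqref{tr} when $N$ is large. The contribution of the other gaps converges by Lemma \ref{Lc}. Thus $\|q^\nu\|\to\|q\|$, and $q^\nu\to q$ in norm.

Statement i) is Lemma \ref{Lu}. By i), an isospectral set is the preimage of the set of sequences with given moduli, which is a compact product of circles. This gives ii). Statement iii) follows because finitely supported sequences are dense in $\ell^2_J$. \hfill$\square$

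\section{The Euler--Bernoulli operator}

\noindent{\bf Proof of Theorem \ref{T4}.} Let $(a,b)\in\mathcal B$. Introduce the variable $x=\int_0^t(b/a)^{1/4}$ and the functions
$$\phi_1=-\phi_4=\tfrac18\log(ab^3),\qquad\phi_2=-\phi_3=\tfrac18\log(a^3b),\qquad q_k=\frac{d\phi_k}{dx}.$$
Then $q\in\cH_0^s$. For a solution of \eqref{EB} put
$$(v_1,\dots,v_4)=(u,u_t,au_{tt},(au_{tt})_t),\qquad v_5=\lambda v_1.$$
With $\phi_5=\phi_1$ we have $dv_k/dx=e^{\phi_{k+1}-\phi_k}v_{k+1}$. So $y_k=e^{\phi_k}v_k$ solves \eqref{sys}. The two problems have the same multipliers, and $y_1(0)=0$ means $u(0)=0$.

Conversely, $q\in\cH^s_0$ determines $a$ and $b$ as periodic functions of $x$, each up to a positive factor. The conditions $a(0)=1$ and $\int_0^1(a/b)^{1/4}dx=1$ fix both factors, and $t=\int_0^x(a/b)^{1/4}$ restores the original variable. Hence $(a,b)\mapsto q$ is a bijection of $\mathcal B$ onto $\cH_0^s$.

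The spectrum consists of those $\lambda$ for which some multiplier has modulus one. Since $|\tau_2\tau_3|=1$, this means $|\tau_2|=|\tau_3|$. By Lemma \ref{Lo}, this happens exactly when $\lambda=r^4$, $r\ge0$, and $g_2(r)=0$. The gaps $\gamma_{j0}$ are closed, because $g_j\le2|c|=0$ on them. So the spectrum has the form stated in Section 1. The remaining resonances lie on the negative half-line and bound the pseudogaps, which correspond to $\gamma_{1m}=\gamma_{3m}$. All assertions now follow from Theorem \ref{T3} with $n=4$. \hfill$\square$

\bigskip
\noindent{\bf References}
\medskip

{\small\parindent=0pt\parskip=3pt

[BK1] A. Badanin, E. Korotyaev. Spectral asymptotics for periodic fourth order operators. Int. Math. Res. Not. (2005), no. 45, 2775--2814.

[BK2] A. Badanin, E. Korotyaev. Inverse problem for the divisor of the good Boussinesq equation. Preprint, 2024.

[Bo] N. Bondarenko. Third-order inverse spectral problem with the three-point boundary conditions. arXiv:2606.18757.

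[De] K. Deimling. Nonlinear functional analysis. Springer, Berlin, 1985.

[Du] B. Dubrovin. Theta functions and non-linear equations. Russian Math. Surveys 36 (1981), no. 2, 11--92.

[GT] J. Garnett, E. Trubowitz. Gaps and bands of one dimensional periodic Schr\"odinger operators. Comment. Math. Helv. 59 (1984), 258--312.

[HK] W. Hayman, P. Kennedy. Subharmonic functions, Vol. I. Academic Press, London, 1976.

[KK] P. Kargaev, E. Korotyaev. The inverse problem for the Hill operator, a direct approach. Invent. Math. 129 (1997), 567--593.

[KO] R. Kenyon, A. Okounkov. Planar dimers and Harnack curves. Duke Math. J. 131 (2006), 499--524.

[KOS] R. Kenyon, A. Okounkov, S. Sheffield. Dimers and amoebae. Ann. of Math. 163 (2006), 1019--1056.

[K1] E. Korotyaev. Inverse problem for periodic ``weighted'' operators. J. Funct. Anal. 170 (2000), 188--218.

[K2] E. Korotyaev. Inverse problem and estimates for periodic Zakharov--Shabat systems. J. Reine Angew. Math. 583 (2005), 87--115.

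[KZ] E. Korotyaev, Z. Zhang. Inverse problems for ZS operators and their isomorphisms, II. arXiv:2611.28652.

[MS] J. Mallet-Paret, H. Smith. The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems. J. Dynam. Differential Equations 2 (1990), 367--421.

[MO] V. Marchenko, I. Ostrovskii. A characterization of the spectrum of the Hill operator. Math. USSR Sbornik 26 (1975), 493--554.

[Mc] H. McKean. Boussinesq's equation on the circle. Comm. Pure Appl. Math. 34 (1981), 599--691.

[P1] V. Papanicolaou. The spectral theory of the vibrating periodic beam. Comm. Math. Phys. 170 (1995), 359--373.

[P2] V. Papanicolaou. The periodic Euler--Bernoulli equation. Trans. Amer. Math. Soc. 355 (2003), 3727--3759.

[P3] V. Papanicolaou. An inverse spectral result for the periodic Euler--Bernoulli equation. Indiana Univ. Math. J. 53 (2004), 223--242.

[P4] V. Papanicolaou. The inverse periodic spectral theory of the Euler--Bernoulli equation. Dyn. Partial Differ. Equ. 2 (2005), 127--148.

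}

\end{document}
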